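\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigconjecture}[bigtheorem]{Conjecture}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Gaussian masses of unconditional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the stable lattices of rank $n$, the cubic lattice is expected to have the largest Gaussian mass at every scale. We prove this, in all ranks and at all scales, for lattices symmetric in $n$ pairwise orthogonal hyperplanes, and more generally in $n-8$ of them. We also give a lower bound for the mass of a coset of an arbitrary lattice, attained by every rectangular lattice. It shows that in the same class $\Z^n$ also has the lightest coset.
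\end{abstract}

\maketitle

\section{Introduction}

Minkowski's theorem produces many short vectors in any lattice having a sublattice of small determinant. A converse was conjectured by Dadush and proved by Regev and Stephens-Davidowitz \cite{RS-reverse}. It is expressed in terms of the \emph{Gaussian mass}
\[
\rho_t(L)=\sum_{x\in L} e^{-\pi t|x|^2},
\]
and says that if every sublattice of $L\subset\R^n$ has determinant at least $1$, then $\rho_t(L)\le 3/2$ once $t$ exceeds a constant multiple of $(\log n+2)^2$. Letwin, Reis and Rothvoss \cite{LRR} have recently found another route to the reverse Minkowski theorem, through strongly log-concave measures.

One would like the sharp form of this statement, which should be that no such lattice is heavier than $\Z^n$ for any value of $t$.

Several cases of this have been established. It is proved in \cite{RS-reverse} when $t$ or $1/t$ is at least $(n+2)/2\pi$, and an analogue for the Epstein zeta function is due to Eisenberg, Regev and Stephens-Davidowitz \cite{ERS}. Both proofs work by ruling out local maxima. This cannot be done at all scales, as Heimendahl, Marafioti, Thiemeyer, Vallentin and Zimmermann \cite{HMTVZ} have shown that local maxima of the Gaussian mass exist. For integral lattices the question was raised separately in \cite{RS-integral}. Kominers answered it for unimodular lattices of rank at most $32$ in \cite{Ko-32}, and for those obtained from binary self-dual codes by Construction A in \cite{Ko-codes}. Shi, Dai and Sol\'e \cite{SDS} treat extremal odd unimodular lattices and prove several averaged versions.

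Here we treat the \emph{unconditional} lattices, meaning those invariant under all sign changes in some system of orthonormal coordinates. They are the counterparts of the unconditional convex bodies, for which Mahler's conjecture was proved by Saint-Raymond \cite{SR}. Concretely, they are the lattices obtained by applying Construction A to an arbitrary binary linear code and then rescaling the coordinate axes independently. Neither integrality nor self-duality is assumed.

\subsection{The mass inequalities}

A lattice is \emph{weakly stable} if all of its sublattices, of any rank, have determinant at least $1$. It is \emph{stable} if moreover its own determinant is $1$. Set
\[
\theta_3(t)=\rho_t(\Z),\qquad \theta_2(t)=\rho_t(\Z+\tfrac12).
\]
The sharp form of the reverse Minkowski theorem, asked for in \cite{RS-reverse}, is the following.

\begin{bigconjecture}\label{conj}
Every stable lattice $L$ of rank $n$ satisfies $\rho_t(L)\le\theta_3(t)^n$ for all $t>0$.
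\end{bigconjecture}

A unit vector $u$ is a \emph{root direction} of $L$ if the reflection
\[
s_u(x)=x-2\langle x,u\rangle u
\]
preserves $L$. The \emph{defect} of a lattice of rank $n$ is $n-k$, where $k$ is the largest number of pairwise orthogonal root directions. Thus the unconditional lattices are those of defect $0$.

Our main result is proved in the text as Theorem \ref{thm:upper} and Corollary \ref{cor:two-sided}.

\begin{bigtheorem}\label{thm:intro main}
Let $L\subset\R^n$ be a stable lattice of defect at most $8$. Then
\[
\theta_2(t)^n\le \rho_t(L+x)\le \theta_3(t)^n
\]
for all $t>0$ and $x\in\R^n$. If either inequality is an equality for a single pair $(t,x)$, then $L$ is isometric to $\Z^n$.
\end{bigtheorem}

\begin{remark}
The upper bound remains true for weakly stable lattices of defect at most $8$; see Corollary \ref{cor:filtration}. In particular it holds for every integral lattice containing $n-8$ pairwise orthogonal vectors of norm $1$ or $2$. The inequality of \cite{Ko-codes} is the case of a unimodular lattice containing $n$ orthogonal vectors of norm $2$.
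\end{remark}

\begin{remark}
We do not prove Conjecture \ref{conj} in full. Our argument says nothing about a lattice of rank greater than $8$ that has no reflections.
\end{remark}

\subsection{Cosets of arbitrary lattices}

The lower bound in Theorem \ref{thm:intro main} is deduced from the upper bound by a transference inequality that requires neither symmetry nor stability. It is proved as Theorem \ref{thm:coset}. Denote by $L^*$ the dual lattice and by $\mu(L)$ the covering radius.

\begin{bigtheorem}\label{thm:intro coset}
For every lattice $L\subset\R^n$, every $x\in\R^n$, and every $t>0$,
\begin{equation}\label{coset bound}
\rho_t(L+x)\ \ge\ \frac{t^{-n/2}}{\det L}\,\prod_{k\ge0}\rho_{2^k/t}(L^*)^{-2^k}
\end{equation}
and
\begin{equation}\label{covering bound}
\mu(L)^2\ \le\ \frac1\pi\sum_{k\in\Z}2^kt\,\log\rho_{2^kt}(L^*).
\end{equation}
Both are equalities if $L$ has an orthogonal basis and $x$ is half the sum of that basis.
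\end{bigtheorem}

Poisson summation and the triangle inequality give \eqref{coset bound} with $2-\rho_{1/t}(L^*)$ in place of the product. That bound is empty as soon as $\rho_{1/t}(L^*)\ge2$, whereas the product is always positive.

\subsection{Outline of the paper}

In \S\ref{s:stable} we collect the properties of stable lattices that we need, and check that the bound on the defect survives when a lattice is cut into a sublattice and a quotient.

In \S\ref{s:stretching} we stretch a lattice in a single direction, and compare the first two variations of its mass with those of $\Z^n$. The main result there is Proposition \ref{prop:no maximum}.

In \S\ref{s:upper} we prove the upper bound by induction on the rank. The plan of maximizing over the compact set of stable lattices, and splitting a maximizer that lies on the boundary, goes back to Shapira and Weiss \cite{SW} and is used in \cite{RS-reverse} and \cite{ERS}. We modify it in two ways. First, we maximize $\rho_t(L)/\theta_3(t)^n$ over $L$ and $t$ together. At an interior maximum this forces the discrete Gaussian on $L$ to have exactly the variance of the one on $\Z$. Second, instead of averaging the second variation over all deformations, we evaluate it on one, along a direction in which the lattice has widely spaced layers. A variable with prescribed variance and widely spaced values has a large fourth moment, and this makes the second variation positive.

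In \S\ref{s:cosets} we prove Theorem \ref{thm:intro coset} and the lower bound of Theorem \ref{thm:intro main}.

\subsection{Notation and conventions}

A lattice is regarded as having full rank in its real span, and $\det L$ is its covolume there. The zero lattice has determinant $1$. A sublattice $M\subset L$ with span $W$ is \emph{primitive} if $M=L\cap W$. In that case $L/M$ denotes the orthogonal projection of $L$ to $W^\perp$, so that $\det L=\det M\cdot\det(L/M)$. The Poisson summation formula reads
\begin{equation}\label{poisson}
\rho_t(L+x)=\frac{t^{-n/2}}{\det L}\sum_{w\in L^*}e^{2\pi i\langle w,x\rangle}e^{-\pi|w|^2/t}.
\end{equation}
It shows that
\begin{equation}\label{origin}
\rho_t(L+x)\le\rho_t(L),
\end{equation}
with equality only for $x\in L$.

\section{Stable lattices and reflections}
\label{s:stable}

We recall some standard facts about stable lattices, and then study how they interact with reflections.

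\subsection{Sublattices and quotients}
\label{ss:basics}

The following facts belong to the reduction theory of Stuhler and Grayson; see \cite{Gr} and \S 2 of \cite{RS-reverse}. Any two sublattices of a lattice satisfy
\begin{equation}\label{submodular}
\det(M\cap N)\cdot\det(M+N)\le\det M\cdot\det N .
\end{equation}
The dual of a stable lattice is stable, and the stable lattices in $\R^n$ form a compact set. Every lattice has a unique filtration by primitive sublattices
\begin{equation}\label{filtration}
0=L_0\subset L_1\subset\dots\subset L_m=L
\end{equation}
in which $L_i/L_{i-1}$ is $c_i$ times a nonzero stable lattice, with $0<c_1<\dots<c_m$. By uniqueness this \emph{canonical filtration} is preserved by all isometries of $L$. The lattice is weakly stable if and only if $c_1\ge1$.

A sublattice $M$ of a stable lattice $L$ is \emph{tight} if $\det M=1$. A tight sublattice is primitive, and both $M$ and $L/M$ are stable. By \eqref{submodular}, an intersection of tight sublattices is tight.

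We call $L$ \emph{strictly stable} if its only tight sublattices are $0$ and $L$. This is an open condition on lattices of determinant $1$. Indeed, only finitely many sublattices of $L$ have determinant less than $2$, and a linear map close to the identity multiplies the determinants of all sublattices by factors uniformly close to $1$.

\begin{lemma}\label{lem:splitting}
For any primitive sublattice $M\subset L$ we have
\[
\rho_t(L)\le\rho_t(M)\,\rho_t(L/M).
\]
Equality holds only if $L$ is the orthogonal direct sum of $M$ and $L/M$.
\end{lemma}

\begin{proof}
This is well known. Let $W$ be the span of $M$. The fiber of $L$ over $y\in L/M$ has the form $y+x_y+M$ with $x_y\in W$, and so
\[
\rho_t(L)=\sum_{y\in L/M}e^{-\pi t|y|^2}\rho_t(M+x_y).
\]
Now apply \eqref{origin}. If equality holds then every $x_y$ lies in $M$, which means that $L/M\subset L$.
\end{proof}

\subsection{Invariant sublattices}

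Fix a lattice $L$ of rank $n$ and a set $U$ of pairwise orthogonal root directions. A sublattice is \emph{invariant} if it is preserved by $s_u$ for every $u\in U$.

\begin{lemma}\label{lem:inherit}
If $M\subset N$ are primitive invariant sublattices of $L$, then $N/M$ has defect at most $n-\#U$.
\end{lemma}

\begin{proof}
Write $\R^n=W_1\oplus W_2\oplus W_3$ as an orthogonal sum, where $W_1$ is the span of $M$ and $W_1\oplus W_2$ is the span of $N$. Each $W_j$ is preserved by $s_u$. Given $u\in U$, choose $j$ and $w\in W_j$ with $\langle w,u\rangle\neq0$. As $w-s_u(w)$ is a nonzero multiple of $u$, we have $u\in W_j$. Therefore
\[
\sum_{j=1}^3\big(\dim W_j-\#(U\cap W_j)\big)=n-\#U ,
\]
and each term of the sum is nonnegative. The reflections commute with the projection to $W_2$, so the elements of $U\cap W_2$ are root directions of $N/M$.
\end{proof}

A tight sublattice need not be invariant, as one sees by taking $L=\Z^2$ and the two diagonal directions. The next lemma shows that this causes no trouble.

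\begin{lemma}\label{lem:tight}
Suppose $L$ is stable but not strictly stable. Then either $L$ is isometric to $\Z^n$, or it has an invariant tight sublattice other than $0$ and $L$.
\end{lemma}

\begin{proof}
Let $M$ be a nonzero tight sublattice of least rank, so that $M\ne L$. We may assume that $s_u(M)\ne M$ for some $u\in U$. The tight sublattice $M\cap s_u(M)$ then has smaller rank than $M$, and so is zero. As it contains $M\cap u^\perp$, the rank of $M$ is $1$. Thus $L$ contains a unit vector.

Two linearly independent unit vectors of $L$ span a sublattice of determinant at least $1$, and hence are orthogonal. The sublattice $N$ generated by all unit vectors of $L$ is therefore isometric to $\Z^r$ for some $r\ge1$. It is tight and invariant. Either $N=L$, or $N$ is the required sublattice.
\end{proof}

\section{Stretching a lattice}
\label{s:stretching}

For a lattice $L\subset\R^n$ of determinant $1$, define
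\begin{equation}\label{Phi}
\Phi(L,t)=\log\rho_t(L)-n\log\theta_3(t).
\end{equation}
In this section we fix such a lattice, with $n\ge2$, and a scale $t\ge1$. We abbreviate $T=\pi t$.

\subsection{The first and second variations}

Fix a unit vector $u$. For $r\in\R$, let $g_r$ be the linear map that multiplies $u$ by $e^{r/2}$ and fixes $u^\perp$. The lattice
\begin{equation}\label{deformation}
L_{u,r}=e^{-r/2n}g_r(L)
\end{equation}
has determinant $1$. We move the scale at the same time, and set
\[
F_u(r)=\Phi(L_{u,r},e^{r/n}t)=\log\rho_t(g_rL)-n\log\theta_3(e^{r/n}t).
\]

Let $X$ be a random point of $L$ with $\Prob(X=x)=e^{-T|x|^2}/\rho_t(L)$, and let $X_0$ be the analogous random point of $\Z$. Put
\[
Y=2T\langle X,u\rangle^2,\qquad Y_0=2TX_0^2,\qquad \alpha=\E Y_0 .
\]

\begin{lemma}\label{lem:rank one}
We have
\[
0<\alpha<0.51,\qquad \alpha<4.01\,Te^{-T},\qquad \E Y_0^2<2.01\,T\alpha .
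\]
\end{lemma}

\begin{proof}
Put $q=e^{-T}<1/23$. The series $\sum_{m\ge2}m^4q^{m^2-1}$ begins with $16q^3<0.0014$, and the ratio of consecutive terms is at most $(3/2)^4q^5<10^{-6}$. Hence
\[
q\le\sum_{m\ge1}m^2q^{m^2}\le\sum_{m\ge1}m^4q^{m^2}<1.002\,q .
\]
This gives $\E Y_0^2<2.004\,T\alpha$. As $\theta_3(t)>1+2q$, it also gives
\[
\alpha<\frac{4.008\,Tq}{1+2q}=\frac{4.008\,T}{e^T+2}.
\]
The right hand side is decreasing for $T\ge\pi$, and is less than $0.501$ at $T=\pi$.
\end{proof}

\begin{lemma}\label{lem:variation}
If $F_u$ has a local maximum at $r=0$, then $\E Y=\alpha$ and
\begin{equation}\label{fourth moment}
\frac{\E Y^2}{\alpha}<2.51+\frac{2.01\,T-2.51}{n}.
\end{equation}
\end{lemma}

\begin{proof}
From $|g_rx|^2=|x|^2+(e^r-1)\langle x,u\rangle^2$ we obtain
\[
F_u(r)-F_u(0)=\log\E\, e^{-(e^r-1)Y/2}-n\log\E\, e^{-(e^{r/n}-1)Y_0/2}.
\]
The series may be differentiated term by term, and
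\begin{align*}
2F_u'(0)&=\E Y_0-\E Y,\\
4F_u''(0)&=(\Var Y-2\E Y)-\frac1n(\Var Y_0-2\E Y_0).
\end{align*}
The vanishing of the first derivative gives $\E Y=\alpha$. After division by $\alpha$, the inequality $F_u''(0)\le0$ becomes
\[
\frac{\E Y^2}{\alpha}\le\Big(1-\frac1n\Big)(2+\alpha)+\frac{\E Y_0^2}{n\alpha}.
\]
Now insert the bounds of Lemma \ref{lem:rank one}.
\end{proof}

\subsection{Directions with a large fourth moment}

Recall that a lattice of rank $n$ and determinant $1$ contains a nonzero vector of squared length at most the Hermite constant $\gamma_n$. For $n=2,\dots,8$ the values of $\gamma_n^n$ are
\[
\tfrac43,\quad 2,\quad 4,\quad 8,\quad \tfrac{64}3,\quad 64,\quad 256,
\]
by the work of Lagrange, Gauss, Korkine--Zolotareff and Blichfeldt; see \cite{Bl} and Chapter 1 of \cite{CS}. In particular
\begin{equation}\label{hermite}
\gamma_n\le1+\frac n8\qquad(2\le n\le8).
\end{equation}

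\begin{proposition}\label{prop:no maximum}
Suppose that $L$ is stable and $t\ge 1$, and that one of the following holds.
\begin{enumerate}
\item We have $2\le n\le8$, and $u$ is the direction of a shortest nonzero vector of $L^*$.
\item We have $n\ge9$, and $u$ is a root direction of $L$.
\end{enumerate}
Then $F_u$ does not have a local maximum at $r=0$.
\end{proposition}

\begin{proof}
Assume that it does, so that the conclusions of Lemma \ref{lem:variation} hold.

In case (1), write $u=w/|w|$ with $w\in L^*$ and $|w|^2\le\gamma_n$. As $\langle X,w\rangle$ is an integer, every nonzero value of $Y$ is at least $2T/|w|^2$. By \eqref{hermite},
\[
\frac{\E Y^2}{\alpha}=\frac{\E Y^2}{\E Y}\ge\frac{16\,T}{n+8}.
\]
Comparing with \eqref{fourth moment} and using $T\ge\pi$, we find
\[
\pi\Big(\frac{16n}{n+8}-2.01\Big)-2.51(n-1)<0 .
\]
The left hand side is a concave function of $n$, and exceeds $1.2$ both at $n=2$ and at $n=8$. This is a contradiction.

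In case (2), the vector $x-s_u(x)=2\langle x,u\rangle u$ lies in $L$ for every $x\in L$. Hence $L\cap\R u=\Z\ell u$ for some $\ell>0$, and
\[
J=2\langle X,u\rangle/\ell
\]
is an integer. Stability implies $\ell\ge1$. Thus
\[
Y=aJ^2,\qquad\text{where}\quad a=\frac{T\ell^2}{2}\ge\frac T2 .
\]
Translation by $\pm\ell u$ maps the layer $J=0$ of $L$ bijectively onto the layer $J=\pm2$, and adds $\ell^2$ to all squared lengths. Therefore
\[
\Prob(|J|=2)=2e^{-2a}\,\Prob(J=0)\ge2e^{-2a}(1-\E J^2)=2e^{-2a}\Big(1-\frac\alpha a\Big).
\]
The integer $J^4-J^2$ is nonnegative, and equals $12$ when $|J|=2$. It follows that
\[
\frac{\E Y^2}{\alpha}\ge\frac{a^2}{\alpha}\Big(\E J^2+12\,\Prob(|J|=2)\Big)\ge a+\frac{24\,a(a-\alpha)}{\alpha}\,e^{-2a}.
\]
Lemma \ref{lem:rank one} gives $a-\alpha>\pi/2-0.51>1.06$ and $a/\alpha>e^T/8.02$, so the last term exceeds $3e^{T-2a}$. Writing $a=T/2+z$ and minimizing over $z$, we obtain
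\[
\frac{\E Y^2}{\alpha}>\frac T2+z+3e^{-2z}\ge\frac T2+\frac{1+\log6}{2}>\frac T2+1.39 .
\]
On the other hand, as $n\ge9$, inequality \eqref{fourth moment} gives
\[
\frac{\E Y^2}{\alpha}<2.51+\frac{2.01\,T-2.51}{9}<0.224\,T+2.24 .
\]
Together these say that $0.276\,T<0.85$, which is false for $T\ge\pi$.
\end{proof}

\section{The upper bound}
\label{s:upper}

We now prove Conjecture \ref{conj} for lattices of defect at most $8$, and derive some consequences.

\subsection{Induction on the rank}

\begin{theorem}\label{thm:upper}
If $L$ is a stable lattice of rank $n$ and defect at most $8$, then $\rho_t(L)\le\theta_3(t)^n$ for all $t>0$. If equality holds for some $t$, then $L$ is isometric to $\Z^n$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$, and assume the theorem in all smaller ranks.

Let $U$ consist of the first $\max(n-8,0)$ standard basis vectors of $\R^n$, and let $\mathcal{X}$ be the set of stable lattices in $\R^n$ preserved by $s_u$ for all $u\in U$. Every lattice as in the theorem is isometric to a member of $\mathcal{X}$. The set $\mathcal{X}$ is compact, contains $\Z^n$, and is preserved by duality.

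The function \eqref{Phi} is continuous on $\mathcal{X}\times(0,\infty)$, and \eqref{poisson} gives
\begin{equation}\label{symmetry}
\Phi(L^*,1/t)=\Phi(L,t).
\end{equation}
As a stable lattice has no nonzero vector of length less than $1$, we have
\[
1\le\rho_t(L)\le1+e^{-\pi(t-1)}\rho_1(L)\qquad(t\ge1).
\]
Thus $\Phi(L,t)\to0$ uniformly on $\mathcal{X}$ as $t\to\infty$, and by \eqref{symmetry} also as $t\to0$. Since $\Phi(\Z^n,t)=0$, it follows that $\Phi$ attains a maximum, and that this maximum is nonnegative.

It is enough to prove that $L$ is isometric to $\Z^n$ whenever $(L,t)$ attains the maximum. By \eqref{symmetry} we may assume $t\ge1$.

Suppose first that $L$ is strictly stable. If $n\le8$, let $u$ be the direction of a shortest nonzero vector of $L^*$. If $n\ge9$, let $u$ be an element of $U$. In the first case $U$ is empty, and in the second $g_r$ commutes with the reflections in the elements of $U$. In both cases the lattice $L_{u,r}$ of \eqref{deformation} lies in $\mathcal{X}$ for all small $r$, because strict stability is an open condition. Hence $F_u$ has a local maximum at $0$, contradicting Proposition \ref{prop:no maximum}.

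So $L$ is not strictly stable. By Lemma \ref{lem:tight} we may assume that it has an invariant tight sublattice $M\neq0,L$. Both $M$ and $L/M$ are stable, and have defect at most $8$ by Lemma \ref{lem:inherit}. Lemma \ref{lem:splitting} and the induction hypothesis give
\[
0\le\Phi(L,t)\le\Phi(M,t)+\Phi(L/M,t)\le0 .
\]
Equality therefore holds throughout. By the equality cases of the same two results, $L$ is an orthogonal sum of two cubic lattices.
\end{proof}

\subsection{Unstable lattices and codes}

Without stability, the extremal lattice is the rectangular one whose canonical filtration has the same ranks and the same numbers $c_i$.

\begin{corollary}\label{cor:filtration}
Let $L$ be any lattice of rank $n$ and defect at most $8$. In the notation of \eqref{filtration}, let $n_i$ be the rank of $L_i/L_{i-1}$. Then
\[
\rho_t(L)\le\prod_{i=1}^m\theta_3(c_i^2t)^{n_i}
\]
for all $t>0$. In particular, if $L$ is weakly stable then $\rho_t(L)\le\theta_3(t)^n$, with equality only if $L$ is isometric to $\Z^n$.
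\end{corollary}

\begin{proof}
The canonical filtration is invariant, so its quotients have defect at most $8$ by Lemma \ref{lem:inherit}. The first claim follows from Lemma \ref{lem:splitting} and Theorem \ref{thm:upper}. If $L$ is weakly stable then all $c_i\ge1$. As $\theta_3$ is strictly decreasing, the product is at most $\theta_3(t)^n$, and equality forces $L$ to be stable.
\end{proof}

An integral lattice is weakly stable, and is preserved by the reflection in any of its vectors of norm $1$ or $2$. This justifies the claim about integral lattices made in the introduction.

For a linear code $C\subset\F_2^n$ and a set $S$ of coordinates, let $C_S$ be the subcode of words supported on $S$. Denote by $|c|$ the Hamming weight of $c$.

\begin{corollary}
Let $C\subset\F_2^n$ be a linear code of dimension $Rn$ such that $\dim C_S\le R\cdot\#S$ for every $S$. Then for all $t>0$,
\[
\sum_{c\in C}\theta_3(4^Rt)^{n-|c|}\,\theta_2(4^Rt)^{|c|}\le\theta_3(t)^n .
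\]
\end{corollary}

\begin{proof}
The left hand side is the mass of the unconditional lattice
\[
L=2^{R-1}\{x\in\Z^n: x\bmod 2\in C\},
\]
which has determinant $1$. The subspaces preserved by all sign changes are the coordinate subspaces $\R^S$, so the first step of the canonical filtration is $L\cap\R^S$ for some $S$. Its determinant is $2^{R\cdot\#S-\dim C_S}\ge1$. Thus $L$ is stable, and Theorem \ref{thm:upper} applies.
\end{proof}

\section{The lower bound}
\label{s:cosets}

In this section $L\subset\R^n$ is an arbitrary lattice unless stated otherwise. Fix $x\in\R^n$, and define
\[
G(s)=\sum_{w\in L^*}e^{2\pi i\langle w,x\rangle}e^{-\pi s|w|^2}\qquad(s>0).
\]
By \eqref{poisson} this is a positive real number.

\subsection{A duplication inequality}

The next lemma comes from the classical addition formula for theta functions. The idea of drawing inequalities for Gaussian masses from that formula is taken from Regev and Stephens-Davidowitz \cite{RS-inequality}.

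\begin{lemma}\label{lem:duplication}
We have $G(s)\,\rho_s(L^*)\ge G(2s)^2$. Equality holds if $L$ has an orthogonal basis and $x$ is half the sum of that basis.
\end{lemma}

\begin{proof}
The left hand side is a sum over pairs $(w,w')\in L^*\times L^*$. Substitute $w=y+y'$ and $w'=y-y'$. Then $(y,y')$ runs over the pairs in $\frac12L^*$ that are congruent modulo $L^*$, and $|w|^2+|w'|^2=2|y|^2+2|y'|^2$. Hence
\[
G(s)\,\rho_s(L^*)=\sum_{c\in\frac12L^*/L^*}\Big(\sum_{y\in L^*+c}e^{2\pi i\langle y,x\rangle}e^{-2\pi s|y|^2}\Big)^2 .
\]
Each coset $L^*+c$ is symmetric about the origin, so each inner sum is real. The one indexed by $c=0$ is $G(2s)$, and the inequality follows.

For the case of equality, both sides are multiplicative in orthogonal sums, so we may assume $L=\ell\Z$ and $x=\ell/2$. The only nonzero class $c$ then has $\cos(2\pi\langle y,x\rangle)=0$ for all $y\in L^*+c$, and its inner sum vanishes.
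\end{proof}

\subsection{Proofs of Theorems \ref{thm:intro main} and \ref{thm:intro coset}}

\begin{theorem}\label{thm:coset}
The inequalities \eqref{coset bound} and \eqref{covering bound} hold for every lattice. They are equalities if $L$ has an orthogonal basis and $x$ is half the sum of that basis.
\end{theorem}

\begin{proof}
Applying Lemma \ref{lem:duplication} $m$ times gives
\[
G(s)\ge G(2^ms)^{2^m}\prod_{k=0}^{m-1}\rho_{2^ks}(L^*)^{-2^k}.
\]
For fixed $L$ and $s$ there is a $b>0$ such that
\[
|G(2^ms)-1|\le\rho_{2^ms}(L^*)-1=O(e^{-b2^m}).
\]
Thus, as $m\to\infty$, the first factor tends to $1$ and the product converges to a positive limit. Taking $s=1/t$ and using \eqref{poisson} proves \eqref{coset bound}.

Now apply \eqref{coset bound} at the scale $\tau=2^m/t$. After taking logarithms it reads
\[
-\frac{\log\rho_\tau(L+x)}{\pi\tau}\le\frac{\log(\tau^{n/2}\det L)}{\pi\tau}+\frac1\pi\sum_{k\ge-m}2^kt\,\log\rho_{2^kt}(L^*).
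\]
As $m\to\infty$ the left hand side tends to the squared distance from $x$ to $L$, and the first term on the right tends to $0$. The series converges, since $\log\rho_{2^kt}(L^*)=O(|k|)$ as $k\to-\infty$ by \eqref{poisson}. Maximizing over $x$ proves \eqref{covering bound}.

In the rectangular case every step is an equality, by Lemma \ref{lem:duplication}.
\end{proof}

\begin{corollary}\label{cor:transfer}
Suppose that $\det L=1$, and that $\rho_s(L^*)\le\theta_3(s)^n$ for all $s\ge1/t$. Then $\rho_t(L+x)\ge\theta_2(t)^n$ for all $x$. Equality implies $\rho_{1/t}(L^*)=\theta_3(1/t)^n$.
\end{corollary}

\begin{proof}
By \eqref{coset bound} and the hypothesis,
\[
\rho_t(L+x)\ge t^{-n/2}\prod_{k\ge0}\theta_3(2^k/t)^{-2^kn},
\]
and the inequality is strict if $\rho_{1/t}(L^*)<\theta_3(1/t)^n$. The right hand side is $\theta_2(t)^n$, by the equality case of Theorem \ref{thm:coset} for $\Z^n$.
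\end{proof}

\begin{corollary}\label{cor:two-sided}
Theorem \ref{thm:intro main} holds.
\end{corollary}

\begin{proof}
The upper bound and its case of equality follow from \eqref{origin} and Theorem \ref{thm:upper}. The dual lattice $L^*$ is stable and has the same root directions as $L$, so Theorem \ref{thm:upper} applies to it too. Corollary \ref{cor:transfer} then gives the lower bound. If that bound is attained, then $L^*$, and hence $L$, is isometric to $\Z^n$.
\end{proof}

\begin{remark}
Corollary \ref{cor:transfer} makes no use of reflections. It shows that Conjecture \ref{conj} in a given rank implies the two-sided bound of Theorem \ref{thm:intro main} for all stable lattices of that rank.
\end{remark}

\end{document}
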